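# Denser infinite $B_h$ sets, strong $B_h$ sets, and $B_h$ subsets of random sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the Fabian–Rué–Spiegel exponent for infinite $\alpha$-strong $B_h$ sets. The improvement holds for every $\alpha\in[0,1)$ when $h\ge13$, and for every $h\ge2$ when $\alpha\ge1/2$. As $\alpha\to1$, our exponent is asymptotically optimal. For ordinary $B_h$ sets we give an explicit construction that beats Cilleruelo's exponent for all $h\ge 13$, replacing $1/(2h+O(1))$ by $1/(1.9142\ldots h+O(1))$. We also improve the lower bound for Sidon subsets of infinite random sets throughout the open range $2/3<\delta<1$.

## 1. Introduction

Throughout, $h\ge2$, $k=h-1$, and $S(n)=|S\cap[1,n]|$. For $0\le\alpha<1$, a set $S\subset\mathbb N$ is an *$\alpha$-strong $B_h$ set* if
$$|(x_1+\dots+x_h)-(y_1+\dots+y_h)|\ge \max\{x_1,\dots,x_h,y_1,\dots,y_h\}^{\alpha}$$
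whenever $x_i,y_i\in S$ and $\max_i x_i\ne\max_i y_i$. By cancelling or adding common terms, this is equivalent to
$$\Big|\sum X-\sum Y\Big|\ge \max(X\cup Y)^\alpha \tag{1}$$
for all disjoint multisets $X,Y$ of elements of $S$ with $1\le|X|=|Y|\le h$. The case $\alpha=0$ gives ordinary $B_h$ sets, and $h=2$ is the Sidon case.

Let $\sigma_h(\alpha)$ be the supremum of all $c$ for which some $\alpha$-strong $B_h$ set has $S(n)\ge n^c$ for all large $n$.

Let $R_\delta$ contain each $m\in\mathbb N$ independently with probability $m^{\delta-1}$. Let $f_h(\delta)$ be the supremum of all $c$ such that $R_\delta$ almost surely contains a $B_h$ set with $S(n)\ge n^c$ for all large $n$.

### Previous results

Strong Sidon sets were introduced by Kohayakawa, Lee, Moreira and Rödl [4, 5]. The best bounds I know of are due to Fabian, Rué and Spiegel [3]:
$$c_h(\alpha)\le\sigma_h(\alpha)\le\frac{1-\alpha}h,\qquad f_h(\delta)\ge c_h(1-\delta).$$
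Here $c_h(\alpha)=\sqrt{(k+\alpha/2)^2+1-\alpha}-(k+\alpha/2)$ is the positive root of
$$c\,(2k+\alpha+c)=1-\alpha. \tag{2}$$

At $\alpha=0$ this is the exponent $\sqrt{k^2+1}-k$ of Ruzsa [8] for $h=2$, Cilleruelo and Tesoro [2] for $h=3,4$, and Cilleruelo [1] for all $h$. O'Bryant [6, §5.3] lists it as the record in 2026. As $h\to\infty$ it is asymptotic to the greedy exponent $1/(2h-1)$.

For random sets, [4] determines $f_2(\delta)$ for $\delta\le2/3$. For $2/3\le\delta\le1$, the results of [3, 4] give
$$\max\{1/3,\ c_2(1-\delta)\}\le f_2(\delta)\le\delta/2.$$

### New results

**Main Theorem.** *We have $\sigma_h(\alpha)>c_h(\alpha)$ in each of the following cases:*

- *$h\ge13$ and $0\le\alpha<1$;*
- *$h\ge2$ and $1/2\le\alpha<1$;*
- *$h=2$ and $(3-\sqrt5)/2<\alpha<1$.*

This follows from Theorems B and C below. Theorem A gives a larger gain for ordinary $B_h$ sets when $h$ is large.

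**Theorem A.** *For $h\ge5$,*
$$\sigma_h(0)\ge\frac1{\kappa_h},\qquad \kappa_h=\frac{h+1}2+\sqrt{2(h-1)^2+\tfrac14}=\Big(\sqrt2+\tfrac12\Big)h+O(1).$$
*This bound exceeds $c_h(0)$ for every $h\ge13$.*

**Theorem B.** *For $h\ge2$ and $0\le\alpha<1$ there is an $\alpha$-strong $B_h$ set with $S(n)\gg n^{b_h(\alpha)}$ for large $n$, where*
$$b_h(\alpha)=\frac{(1-\alpha)(1+k\alpha)}{h^2-k(1-\alpha)^2}\ \ge\ \alpha\cdot\frac{1-\alpha}h .$$
*In particular, $b_2(\alpha)=(1-\alpha)/(3-\alpha)$. We have $b_h(\alpha)>c_h(\alpha)$ if $\alpha\ge1/2$, and also if $h=2$ and $\alpha>(3-\sqrt5)/2$.*

Together with the upper bound of [3], this gives $\sigma_h(\alpha)\sim(1-\alpha)/h$ as $\alpha\to1$. The previous bounds differed by a factor $2-1/h$ in this limit.

**Theorem C.**

1. *If $h\ge13$ and $0\le\alpha\le1/2$, then $\sigma_h(\alpha)>c_h(\alpha)$.*
2. *For all $h\ge2$ and $0\le\alpha<1$, we have $\sigma_h(\alpha)>0.505\,(1-\alpha)/h$.*

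Since $c_h(\alpha)<(1-\alpha)/(2h-2)$, part 2 improves the exponent by a constant factor for large $h$, uniformly in $\alpha$.

**Theorem D.** *For $h\ge2$ and $0<\delta<1$ we have $f_h(\delta)\ge\rho_h(\delta)$, where $\rho_h(\delta)$ is the positive root of*
$$c\,(2k\delta+1-\delta+c)=\delta .$$

Comparison with (2) shows that $\rho_h(\delta)>c_h(1-\delta)$ for all these $h$ and $\delta$. Substituting $c=1/(2h-1)$ shows that $\rho_h(\delta)>1/(2h-1)$ exactly when $\delta>h/(2h-1)$. In particular,
$$f_2(\delta)\ge\frac{\sqrt{\delta^2+6\delta+1}-1-\delta}{2}>\max\{1/3,\ c_2(1-\delta)\}\qquad(2/3<\delta<1).$$
The earlier bounds exceed $1/3$ only for $\delta>5/6$.

Some approximate values:

| Quantity | Previous lower bound | New lower bound | Upper bound |
|---|---|---|---|
| $\sigma_{100}(0)$ | $1/198.01$ | $1/190.51$ | $1/100$ |
| $\sigma_2(0.9)$ | $0.0341$ | $0.0476$ | $0.05$ |
| $f_2(5/6)$ | $0.3333$ | $0.3770$ | $0.4167$ |

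No improvement of $\sigma_h(\alpha)$ is claimed outside the ranges of the Main Theorem. In particular, Ruzsa's exponent $\sqrt2-1$ for ordinary Sidon sets is not improved.

We use two standard facts.

- **Newton's identities.** In a field of characteristic greater than $h$, a multiset of known size $m\le h$ is determined by its first $m$ power sums.
- **Chebyshev's bound.** For $y\ge2$, the interval $(y,2y]$ contains $\gg y/\log y$ primes, and at least one.

Implied constants may depend on all fixed parameters.

## 2. Two towers of fields: proof of Theorem A

The curve $(z,z^2,\dots,z^h)$ over a tower of finite fields is an infinite $B_h$ set. However, the degrees in a tower at least double at each step, which costs about a factor $2$ in the exponent. We interleave two towers, so that the degrees grow by about $\sqrt2$, and let them share half of their coordinates. Sharing is possible because, in any sum, one tower supplies at most half of the terms.

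### Parameters

Put $h_0=\lfloor k/2\rfloor$, $h_1=\lceil k/2\rceil$ and $\eta=h_1-h_0\in\{0,1\}$. Fix a prime $q>h$ and positive integers $d_0,d_1$ with $r=d_1/d_0\in(4/3,2)$. Define $d_{j+2}=2d_j$, so that $d_0<d_1<d_2<\cdots$.

Let $K_j=\mathbb F_{q^{d_j}}$, with $K_j\subset K_{j+2}$, and form the fields
$$F_0=\bigcup_{j\text{ even}}K_j,\qquad F_1=\bigcup_{j\text{ odd}}K_j.$$
We regard $F_0$ and $F_1$ as disjoint sets.

For $e\in\{0,1\}$ and $j\equiv e\pmod 2$, put $v_j=(h-h_e)d_j$. Since $h\ge5$, we have $3/4\le(h-h_1)/(h-h_0)\le1$. Hence the sequence $(v_j)$ is increasing.

Let $V$ be the space of finitely supported sequences over $\mathbb F_q$, and let $V_v$ be the span of its first $v$ coordinates. By successively extending bases, choose $\mathbb F_q$-linear bijections $\iota_e:F_e^{h-h_e}\to V$ with
$$\iota_e\big(K_j^{h-h_e}\big)=V_{v_j}\qquad(j\equiv e \bmod 2).$$

Put $G=\mathbb F_q\oplus F_0^{h_0}\oplus F_1^{h_1}\oplus V$, and define $\Phi:F_0\sqcup F_1\to G$ by
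$$\Phi(z)=\begin{cases}\big(0;\ (z,\dots,z^{h_0});\ 0;\ \iota_0(z^{h_0+1},\dots,z^h)\big),&z\in F_0,\\[2pt] \big(1;\ 0;\ (z,\dots,z^{h_1});\ \iota_1(z^{h_1+1},\dots,z^h)\big),&z\in F_1.\end{cases}$$

**Lemma 1.** *The sum $\Phi(z_1)+\dots+\Phi(z_h)$ determines the multiset $\{z_1,\dots,z_h\}$.*

*Proof.* Let $m_e$ be the number of terms from $F_e$. Since $q>h$, the first component determines $m_1$, and hence $m_0$.

As $m_0+m_1=h_0+h_1+1$, there is an $e$ with $m_e\le h_e$. The component in $F_e^{h_e}$ lists the first $h_e$ power sums of the terms from $F_e$, so it determines those terms.

Subtract their images from the sum. Since $\iota_{1-e}$ is injective, the remainder gives the first $h$ power sums of the terms from $F_{1-e}$. These terms are therefore determined too. ∎

### A filtration

For each $j\ge2$, choose $\mathbb F_q$-subspaces
$$K_{j-2}\subset U_{d_{j-1}+1}\subset\dots\subset U_{d_j}=K_j,\qquad \dim U_m=m.$$
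For $d_{j-1}<m\le d_j$ and $e\equiv j \pmod 2$, let $G_m\subset G$ consist of the vectors such that

- the component in $F_e^{h_e}$ lies in $U_m\times K_j^{h_e-1}$;
- the component in $F_{1-e}^{h_{1-e}}$ lies in $K_{j-1}^{h_{1-e}}$;
- the component in $V$ lies in $V_{v_j}$.

The spaces $G_m$ increase with $m$ and exhaust $G$. Moreover, $G_m$ contains the $q^m$ vectors $\Phi(z)$ with $z\in U_m$. Its dimension is
$$\dim G_m=1+m+kd_j+h_{1-e}d_{j-1}\le1+\kappa(r)\,m,$$
where
$$\kappa(r)=\max\{1+kr+h_0,\ \ 1+2k/r+h_1\}.$$

### Passing to the integers

Choose a basis $g_1,g_2,\dots$ of $G$ such that every $G_m$ is spanned by an initial segment. Send $\sum a_ig_i$, with $a_i\in\{0,\dots,q-1\}$, to the integer $1+\sum a_i(hq)^{i-1}$. Let $S$ be the image of $\Phi(F_0\sqcup F_1)$.

Adding $h$ such digit strings in base $hq$ produces no carries. Equal $h$-fold sums in $S$ therefore give equal sums in $G$, and $S$ is a $B_h$ set by Lemma 1.

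For all large $m$ we have $S\big((hq)^{1+\kappa(r)m}\big)\ge q^m$. Hence
$$\sigma_h(0)\ge\frac1{\kappa(r)}\cdot\frac{\log q}{\log(hq)}.$$

Define $r_*$ by $kr_*=\sqrt{2k^2+\eta/4}+\eta/2$. Then $\sqrt2\le r_*<2$ and $2k/r_*=\sqrt{2k^2+\eta/4}-\eta/2$. It follows that
$$\kappa(r_*)=1+k/2+\sqrt{2k^2+\eta/4}\le\kappa_h.$$
Letting $r\to r_*$ through rationals and $q\to\infty$ gives $\sigma_h(0)\ge1/\kappa_h$.

Finally, $1/c_h(0)=k+\sqrt{k^2+1}>2k$. The inequality $\kappa_h\le2k$ is equivalent to $k^2-12k+3\ge0$, which holds for $k\ge12$. ∎

## 3. Separated blocks: proof of Theorem B

We use dilated integer encodings of the moment curve. Sums of fewer than $h$ points of such a block are widely separated, which leaves room for the earlier blocks. Wang and Yang [9] use this separation to construct $B_h$ sets with $\limsup S(n)/n^{1/h}>0$.

Put $u=(1-\alpha)/h$ and $\tau=1-ku=(1+k\alpha)/h\in(0,1)$. For a prime $p>h$, set
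$$B=2hp,\qquad Q=2hp\,B^k,\qquad \Lambda_p=\lceil Q^{\alpha/(1-\alpha)}\rceil,\qquad N_p=\Lambda_pQ.$$
These choices give
$$N_p^\alpha\le\Lambda_p,\qquad p^{1/u}\le N_p\ll p^{1/u},\qquad p\Lambda_p\ge p^{\tau/u}.$$

Write $[x]$ for the least nonnegative residue of $x$ modulo $p$. The block $A_p$ consists of the $p$ integers
$$a_p(z)=\Lambda_p\Big((2hz+1)B^k+\sum_{i=2}^h[z^i]B^{h-i}\Big),\qquad 0\le z<p.$$
They are distinct and satisfy
$$p\Lambda_p<a_p(z)<(z+1)N_p/p. \tag{3}$$

Start with a prime $p_1>h$. Given $p_{j-1}$, choose a prime $p_j\in(y,2y]$, where $y=N_{p_{j-1}}^{u/\tau}$. Then
$$p_j>p_{j-1},\qquad p_{j-1}\gg p_j^\tau,\qquad N_{p_{j-1}}<p_j\Lambda_{p_j}.$$
Let $S=\bigcup_jA_{p_j}$.

### The set is $\alpha$-strong

Suppose that $X,Y$ violate (1), and let $A_p$ be the last block meeting $X\cup Y$. Then
$$\Big|\sum X-\sum Y\Big|<N_p^\alpha\le\Lambda_p.$$

Let $\Delta_0$ be the number of terms of $X$ in $A_p$ minus the corresponding number for $Y$. For $1\le i\le h$, let $\Delta_i$ be the corresponding difference of the sums of $[z^i]$. Thus $|\Delta_0|\le h$ and $|\Delta_i|<hp$.

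The terms from $A_p$ contribute $\Lambda_pE$ to $\sum X-\sum Y$, where
$$E=(2h\Delta_1+\Delta_0)B^k+\sum_{i=2}^h\Delta_iB^{h-i}.$$
All other terms are smaller than $p\Lambda_p$, so $|E|\le hp$.

Now $E-\Delta_h$ is a multiple of $B$ of absolute value less than $B$. Hence $E=\Delta_h$. Repeatedly dividing by $B$ and reducing modulo $B$ gives $\Delta_i=0$ for $2\le i<h$, and then $2h\Delta_1+\Delta_0=0$. Thus $\Delta_0=\Delta_1=0$.

So $X$ and $Y$ have the same number $m\ge1$ of terms in $A_p$, and the first $h-1$ power sums of their parameters agree modulo $p$. If $m=h$, there are no terms from earlier blocks. Then $|E|<1$, so $\Delta_h=0$ as well.

In every case the first $m$ power sums agree. The two multisets of parameters therefore coincide, contradicting the disjointness of $X$ and $Y$.

### Growth

Let $N_{p_{j-1}}\le n\le N_{p_j}$ and write $p=p_j$. By (3), for any $b\in[0,1]$,
$$S(n)\ge p_{j-1}+\lfloor np/N_p\rfloor\gg\max\{p^\tau,\ np^{1-1/u}\}\ge (p^\tau)^{1-b}(np^{1-1/u})^b.$$
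The last expression equals $n^b$ when
$$b=\frac{\tau}{\tau+1/u-1}=\frac{u\tau}{1-ku^2}=b_h(\alpha).$$
Also $b_h(\alpha)\ge u\tau\ge u\alpha$.

### Comparison with $c_h(\alpha)$

By (2), $c_h(\alpha)<(1-\alpha)/(2k+\alpha)$. This quantity is at most $b_h(\alpha)$ precisely when
$$3k+(2k^2-2k+1)\alpha+2k\alpha^2\ge(k+1)^2 .$$
The left side increases with $\alpha$. At $\alpha=1/2$ it equals $(k+1)^2+(k-1)/2$, so the inequality holds for all $\alpha\ge1/2$.

For $h=2$ and $b=(1-\alpha)/(3-\alpha)$, we have
$$b(2+\alpha+b)-(1-\alpha)=\frac{2(1-\alpha)(3\alpha-\alpha^2-1)}{(3-\alpha)^2}.$$
This is positive for $(3-\sqrt5)/2<\alpha<1$, so $b>c_2(\alpha)$ there. ∎

## 4. Discrete logarithms as digits

Theorems C and D build on Cilleruelo's method [1], also used in [3]. Elements are indexed by primes, their digits are discrete logarithms to random moduli, and bad elements are deleted. This section proves the facts we need about that framework.

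Fix $0<c<\theta\le1$. Put
$$w_i=\frac{i(i+1)}2,\qquad J_i=\lceil2^{i(1-\theta)/\theta}\rceil.$$
We use a mixed-radix system with *places* $i=1,2,\dots$, in increasing order of significance. Place $i$ holds three digits:

- a *logarithm digit* in $[0,2^{i+1})$;
- a *marker* in $\{0,1\}$;
- a *free digit* in $[0,J_i)$.

A digit with $D$ permitted values is given radix $2hD$. Let $M_i$ be the product of all radices at places below $i$. Then
$$\log_2M_i=w_i/\theta+O(i). \tag{4}$$

**Lemma 2.** *Let $X,Y$ be multisets of at most $h$ integers with permitted digits. If $|\sum X-\sum Y|<M_i/2$, then each digit at each place $\ge i$ has the same sum over $X$ as over $Y$.*

*Proof.* For a digit of radix $R$, the two digit sums differ by at most $(R-1)/2$. Suppose the most significant digit with unequal sums has weight $M$. The lower digits contribute at most $(M-1)/2$ in absolute value. Hence $|\sum X-\sum Y|>M/2$, which forces $M<M_i$. ∎

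Independently for each $i$, choose a uniformly random prime $q_i\in(2^i,2^{i+1}]$. For $p$ not divisible by $q_i$, let $\operatorname{ind}_ip\in[0,q_i-2]$ be the discrete logarithm of $p$ to the least primitive root modulo $q_i$.

**Lemma 3.** *Let $L\ge 2$ and $H\subset\{1,\dots,L\}$. For $i\in H$, let $n_i$ be fixed nonzero integers with $\log|n_i|=O(L^2)$. Then*
$$\mathbb P(q_i\mid n_i\text{ for all }i\in H)\le2^{-\sum_{i\in H}i+O(L\log L)}.$$

*Proof.* Each $n_i$ has $O(L^2)$ prime factors, and there are $\gg2^i/i$ choices for $q_i$. So $\mathbb P(q_i\mid n_i)\ll L^32^{-i}$. These events are independent. ∎

Since $w_i-w_{i-1}=i$, for $0\le a<b\le w_L$ we have
$$\sum_{a<w_i\le b}i\ \ge\ b-a-L. \tag{5}$$
The term $-L$ can be omitted if $b$ is one of the $w_i$.

For $\ell\ge\ell_0$, let $P_\ell$ be the set of primes in $(2^{cw_\ell/\theta-1},2^{cw_\ell/\theta}]$. We say that these primes have *level* $\ell$. Take $\ell_0$ large enough that the sets $P_\ell$ are disjoint and every prime in $P_\ell$ exceeds $2^{\ell+1}$. Then $\operatorname{ind}_ip$ is defined for $p\in P_\ell$ and $i\le\ell$. Also
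$$|P_\ell|=2^{cw_\ell/\theta+O(\log\ell)}.$$
Together with (4), this gives the implication
$$S(M_{\ell+1})\ge|P_\ell|/2\ \text{ for all large }\ell\quad\Longrightarrow\quad S(n)\ge n^{c-o(1)}. \tag{6}$$

A *pattern* is a sequence $L=\ell_1\ge\dots\ge\ell_t\ge\ell_0$ with $1\le t\le h$. Given a pattern, we write
$$w=w_L,\qquad x_s=w_{\ell_s}/w.$$
For each $L$ there are $O(L^h)$ patterns.

## 5. Leaving digits blank: proof of Theorem C

The new ingredient is that each element leaves blank a window of places that moves with its level. Smaller elements are visible in the blank windows of larger ones. A relation must therefore satisfy extra congruences involving only its smaller terms.

For a sequence $1=x_1\ge\dots\ge x_t\ge0$ and $0\le j<t$, put
$$W_j=2(x_{j+1}+\dots+x_t)-x_{j+1}.$$

**Proposition 4.** *Let $0\le\alpha<\lambda<\mu<1$ and $c>0$ satisfy*
$$c(k+\mu)\le\mu-\lambda. \tag{7}$$
*Suppose that no sequence $1=x_1\ge\dots\ge x_t\ge0$ with $2\le t\le h$ and $x_t\le\mu$ satisfies all of the inequalities*
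$$1-\alpha\le cW_0, \tag{8}$$
$$\lambda x_j-\max\{\alpha,\lambda\mu\}\le cW_j\qquad(1\le j<t). \tag{9}$$
*Then $\sigma_h(\alpha)>c$.*

*Proof.* **Step 1: perturbation.** By (7), $c<1$. By compactness, the parameters for which such a sequence exists form a closed set. We may therefore increase $\mu$ slightly, which makes (7) strict, and then increase $c$ and $\alpha$ slightly, preserving all hypotheses.

From now on we use the new values, and write $\alpha_0<\alpha$ for the original value of $\alpha$. It suffices to construct an $\alpha_0$-strong $B_h$ set with $S(n)\ge n^{c-o(1)}$.

By compactness again, there is an $\varepsilon>0$ such that every sequence as in the statement violates (8) or one of the inequalities (9) by at least $\varepsilon$.

**Step 2: construction.** Use Section 4 with $\theta=1$. Call place $i$ *active for level $\ell$* if
$$w_i/w_\ell\in(0,\lambda\mu]\cup(\lambda,1].$$
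For $p\in P_\ell$, let $a(p)$ have marker $1$ at place $\ell$, and logarithm digit $\operatorname{ind}_ip$ at each place $i$ active for $\ell$. All its other digits are zero. Thus $0<a(p)<M_{\ell+1}$.

Given a pattern, let $T(i)$ be the set of indices $s$ such that place $i$ is active for $\ell_s$. For primes $p_s,p'_s\in P_{\ell_s}$, we consider the congruences
$$\prod_{s\in T(i)}p_s\equiv\prod_{s\in T(i)}p'_s\pmod{q_i}. \tag{10}$$

**Step 3: deletion.** Call a pattern *mixed* if one of its numbers $x_s$, say $x_*$, lies in $[\lambda,\mu]$. For each mixed pattern, fix an inequality that it violates by at least $\varepsilon$.

- If this is (8), put $j=0$ and $I=(\alpha,1]$.
- If it is (9) with index $j$, put $I=(\max\{\alpha,\lambda\mu\},\lambda x_j]$.

In both cases $I\subset(\alpha,1]$, and $I$ has length at least $cW_j+\varepsilon$. We claim that
$$\emptyset\ne T(i)\subset\{j+1,\dots,t\}\qquad\text{whenever }y:=w_i/w\in I. \tag{11}$$

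If $y\notin(\lambda\mu,\lambda]$, then $1\in T(i)$. If $y\in(\lambda\mu,\lambda]$, then $\lambda x_*<y\le x_*$, so the index of $x_*$ lies in $T(i)$. Thus $T(i)\neq\emptyset$. For $1\le s\le j$ we have
$$\lambda\mu x_s\le\lambda\mu<y\le\lambda x_j\le\lambda x_s,$$
so $s\notin T(i)$. This proves (11).

Call a tuple $(p_s,p'_s)_{j<s\le t}$, with $p_s,p_s'\in P_{\ell_s}$, *bad* if no unprimed entry equals a primed entry and (10) holds whenever $w_i/w\in I$. By (11), these congruences involve only entries of the tuple. By unique factorization, their two sides are distinct integers.

There are at most $2^{2cw(x_{j+1}+\dots+x_t)}$ tuples. By Lemma 3 and (5), the expected number of bad tuples is at most
$$2^{2cw(x_{j+1}+\dots+x_t)-(cW_j+\varepsilon)w+O(L\log L)}=|P_{\ell_{j+1}}|\,2^{-\varepsilon w+O(L\log L)}.$$

For every bad tuple of every mixed pattern, delete the prime $p_{j+1}$. Let $D_\ell$ be the number of primes deleted from $P_\ell$. Summing over patterns gives
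$$\mathbb E\sum_{\ell\ge\ell_0}\frac{D_\ell}{|P_\ell|}\le\sum_{L\ge\ell_0}2^{-\varepsilon w_L+O(L\log L)}<\frac12$$
for large $\ell_0$. Fix moduli $q_i$ for which $D_\ell\le|P_\ell|/2$ for every $\ell$.

**Step 4: verification.** Let $X,Y$ be disjoint multisets of undeleted primes with $1\le|X|=|Y|\le h$. Let $L$ be the largest level occurring, and put $w=w_L$. Suppose that
$$\Big|\sum_{p\in X}a(p)-\sum_{p\in Y}a(p)\Big|<M_{L+1}^{\alpha_0}. \tag{12}$$

Since $\alpha_0<\alpha$ and $\ell_0$ is large, (4) and Lemma 2 show that the digit sums agree at every place with $w_i>\alpha w$. Primes of level $\ell$ with $w_\ell\le\alpha w$ contribute nothing at these places. By the markers, every other level occurs equally often in $X$ and in $Y$.

List the primes of these other levels as $p_s\in X$ and $p'_s\in Y$, with $p_s,p_s'\in P_{\ell_s}$ and $L=\ell_1\ge\dots\ge\ell_t$. The logarithm digits give (10) whenever $\alpha<w_i/w\le1$.

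If this pattern is mixed, then $(p_s,p'_s)_{j<s\le t}$ is bad. So $p_{j+1}$ was deleted, a contradiction.

Otherwise, let $m\ge1$ be the number of $s$ with $x_s>\mu$. The remaining $x_s$ are less than $\lambda$. Hence $T(i)=\{1,\dots,m\}$ whenever $\lambda<w_i/w\le x_m$. By (10) and the remark after (5),
$$2^{(x_m-\lambda)w}\le|p_1\cdots p_m-p'_1\cdots p'_m|<2^{c(k+x_m)w}.$$
Thus $(1-c)x_m<\lambda+ck$. Since $x_m>\mu$, this contradicts (7).

So (12) never holds. In particular, $a$ is injective on the undeleted primes, and its image $S$ satisfies (1) with exponent $\alpha_0$. The growth bound follows from (6). ∎

### Proof of Theorem C, part 1

Let $h\ge13$, $0\le\alpha\le1/2$ and $c=c_h(\alpha)$. By (2), $c\le(1-\alpha)/24$. Put
$$\beta=\frac{1+\alpha+c}2,\qquad\mu=\beta+\frac1{10},\qquad\lambda=\alpha+\frac{1-c}{10}.$$
Equation (2) gives
$$(1-c)\beta=\alpha+ck,\qquad 1-\alpha=c(2k-1+2\beta).$$
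Hence (7) holds with equality, and $\alpha<\lambda<\mu<0.9$.

Suppose a sequence with $x_t\le\mu$ satisfies (8) and (9). Then
$$2k-1+2\beta\le W_0\le2(k-1+x_{t-1}+\mu)-1,$$
so $x_{t-1}\ge0.9$. Since $W_{t-1}=x_t\le\mu$, inequality (9) with $j=t-1$ gives
$$0.9\lambda-\max\{\alpha,\lambda\mu\}\le c\mu. \tag{13}$$

We show that (13) fails for both values of the maximum. First,
$$0.9\lambda-\alpha-c\mu\ge0.09-0.1\alpha-1.09c\ge0.04-0.05\alpha>0.$$
Second, regard $\lambda(0.9-\mu)-c\mu$ as a function of $c\in[0,(1-\alpha)/24]$, with $\lambda,\mu$ given by the formulas above. It is decreasing, and its value at the right endpoint is
$$\frac{(23+241\alpha)(67-115\alpha)-10(1-\alpha)(149+115\alpha)}{240^2}=\frac{51+\alpha(13842-26565\alpha)}{240^2}>0.$$
So (13) is false, and Proposition 4 gives $\sigma_h(\alpha)>c_h(\alpha)$. ∎

### Proof of Theorem C, part 2

For $\alpha>0.505$, apply Theorem B. Otherwise put $\gamma=1-\alpha\in[0.495,1]$ and
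$$c=0.505\gamma/h,\qquad\lambda=1-0.81\gamma,\qquad\mu=1-0.3\gamma.$$
Then $\alpha<\lambda<\mu<1$. Condition (7) holds because $c(k+\mu)\le0.505\gamma<\mu-\lambda$. Also $\lambda\mu-\alpha=\gamma(0.243\gamma-0.11)>0$.

Suppose a sequence with $x_t\le\mu$ satisfies (8) and (9). Put $F(y)=\sum_{s:\,x_s\le y}x_s$. For $\mu\le y<1$, the number $j$ of terms exceeding $y$ satisfies $1\le j<t$. So (9) gives
$$\lambda(y-\mu)\le cW_j\le2cF(y).$$
Each $x_s$ contributes at most $1-x_s$ to $\int_\mu^1F(y)y^{-2}\,dy$. Therefore
$$2c\sum_s(1-x_s)\ge\lambda\int_\mu^1\frac{y-\mu}{y^2}\,dy=\lambda\Big(\ln\frac1\mu-(1-\mu)\Big)\ge\lambda\Big(\frac{(1-\mu)^2}2+\frac{(1-\mu)^3}3\Big).$$
The last expression equals $\gamma\, g(\gamma)$, where
$$g(\gamma)=\gamma(1-0.81\gamma)(0.045+0.009\gamma).$$
The function $g$ is log-concave on $[0.495,1]$, with $g(0.495)>0.014$ and $g(1)=0.01026$. Thus $g>0.01$ on this interval.

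Now (8) gives
$$\gamma\le2c\sum_sx_s\le2ch-2c\sum_s(1-x_s)<1.01\gamma-0.01\gamma=\gamma,$$
a contradiction. Proposition 4 completes the proof. ∎

## 6. Random sets: proof of Theorem D

In [3, 5], a strong set is perturbed so that it lands in $R_\delta$, and the worst possible perturbation is allowed for. We instead spread the freedom over all places and use its randomness to destroy further relations. Pilatte [7] added auxiliary random digits to a version of Cilleruelo's construction for a different purpose.

Fix $0<c<\rho_h(\delta)$. By continuity, choose $0<\theta<\delta$ with $c(2k\theta+1-\theta+c)<\theta$. Equivalently, $2ck\theta<(1+c)(\theta-c)$. Thus $c<\theta$ and
$$\varepsilon:=1+c-\frac{2ck\theta}{\theta-c}>0.$$
Use Section 4 with these values of $c$ and $\theta$, choosing the $q_i$ independently of $R_\delta$.

### Choosing elements of $R_\delta$

For $p\in P_\ell$, let $A(p)$ be the set of integers with

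- logarithm digit $\operatorname{ind}_ip$ and an arbitrary free digit at every place $i\le\ell$;
- marker $1$ at place $\ell$;
- all other digits zero.

Then $A(p)\subset[M_\ell,M_{\ell+1})$ and $|A(p)|\ge2^{w_\ell(1-\theta)/\theta}$.

The sets $A(p)$ are pairwise disjoint. Indeed, two primes of level $\ell$ with the same logarithm digits are congruent modulo $q_1\cdots q_\ell>2^{w_\ell}$. Since $c<\theta$, they are equal.

Thin $R_\delta$ randomly to a subset $R'$ that contains each integer of $[M_\ell,M_{\ell+1})$ independently with probability exactly $M_{\ell+1}^{\delta-1}$. Choose $a(p)$ uniformly from $A(p)\cap R'$, or uniformly from $A(p)$ if this intersection is empty. By disjointness and symmetry, conditionally on $(q_i)$ the variables $a(p)$ are independent, and each is uniform on $A(p)$.

For $p\in P_\ell$, (4) gives
$$\mathbb P\big(A(p)\cap R'=\emptyset\big)\le\exp\big(-2^{(\delta-\theta)w_\ell/\theta-O(\ell)}\big).$$
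These probabilities have a finite sum over all $p$. By the Borel–Cantelli lemma, almost surely all but finitely many $a(p)$ lie in $R_\delta$.

### Counting relations

A *relation* is an equality
$$a(p_1)+\dots+a(p_t)=a(p'_1)+\dots+a(p'_t),\qquad 1\le t\le h,$$
in which no $p_s$ equals any $p'_{s'}$.

By Lemma 2, all digit sums in a relation agree. Using the markers, we may order the terms so that $p_s,p'_s\in P_{\ell_s}$ for a pattern $L=\ell_1\ge\dots\ge\ell_t$. The logarithm digits give
$$\prod_{s:\,\ell_s\ge i}p_s\equiv\prod_{s:\,\ell_s\ge i}p'_s\pmod{q_i}\qquad(1\le i\le L). \tag{14}$$
In each congruence the two products are distinct integers.

Put $\Sigma=x_1+\dots+x_t$. The congruences with $i\le\ell_t$ imply
$$2^{x_tw}\le|p_1\cdots p_t-p'_1\cdots p'_t|<2^{c\Sigma w/\theta}.$$
Hence $\Sigma\le k+x_t\le k+c\Sigma/\theta$. So relations occur only for patterns with
$$\Sigma\le\frac{k\theta}{\theta-c},\qquad\text{and therefore}\qquad 2c\Sigma-1\le c-\varepsilon.$$

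Fix such a pattern and a tuple of primes as above. By Lemma 3, the congruences (14) hold with probability at most $2^{-w+O(L\log L)}$.

Now condition on $(q_i)$ and on all $a(p)$ with $p\ne p_1$. Since $p_1$ occurs on only one side, at most one value of $a(p_1)$ gives equality. That value has conditional probability at most $2^{-w(1-\theta)/\theta}$. The tuple is therefore a relation with probability at most $2^{-w/\theta+O(L\log L)}$.

There are at most $2^{2c\Sigma w/\theta}$ tuples. So the expected number of relations with this pattern is at most
$$2^{(2c\Sigma-1)w/\theta+O(L\log L)}\le|P_L|\,2^{-\varepsilon w/\theta+O(L\log L)}.$$

Delete $p_1$ from every relation, and let $D_L$ be the number of primes deleted from $P_L$. Summing over patterns gives $\mathbb E\sum_LD_L/|P_L|<\infty$. Thus $D_L=o(|P_L|)$ almost surely. Delete also the finitely many $p$ with $a(p)\notin R_\delta$.

The remaining integers $a(p)$ form a $B_h$ subset $S$ of $R_\delta$, and $S(n)\ge n^{c-o(1)}$ by (6). This holds almost surely in the joint probability space. By Fubini's theorem, almost every $R_\delta$ contains such a set. Letting $c\to\rho_h(\delta)$ proves Theorem D. ∎
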